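\documentclass[reqno]{amsart}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\begin{document}

\title[Monotonicity for singular $p$-Laplace problems]{A short proof of monotonicity for singular quasilinear problems in half-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Le's monotonicity theorem for positive solutions of $-\Delta_p u=f(u)$ in $\R^N_+$ that vanish on the boundary, where $f$ may be singular at zero. It relies only on interior regularity, the linear maximum principle and Hopf's lemma. For sign-changing $f$, it covers the whole range $1<p<2$ and needs no assumption on the zeros of $f$.
\end{abstract}

\maketitle

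\section{Introduction}

Let $p>1$ and let $f:(0,+\infty)\to\R$ be locally Lipschitz continuous. We consider the problem
\begin{equation}\label{main}
\begin{cases}
-\Delta_p u=f(u) & \text{in } \R^N_+,\\
u>0 & \text{in } \R^N_+,\\
u=0 & \text{on } \partial\R^N_+,
\end{cases}
\end{equation}
where $\R^N_+:=\{(x',x_N)\in\R^N \mid x_N>0\}$. The nonlinearity may blow up at zero, as in the model case $f(t)=t^{-\gamma}+g(t)$. By a solution we mean a function in $C^1(\R^N_+)\cap C(\overline{\R^N_+})$ that satisfies the equation weakly. Writing $\Sigma_\lambda:=\{0<x_N<\lambda\}$, we work with solutions such that
\begin{equation}\label{strips}
u\in L^\infty(\Sigma_\lambda) \text{ for every } \lambda>0
\quad\text{and}\quad
\lim_{\lambda\to0^+}\|u\|_{L^\infty(\Sigma_\lambda)}=0.
\end{equation}

For $p=2$ and regular $f$, monotonicity in $x_N$ is a classical application of the moving plane method, see Berestycki, Caffarelli and Nirenberg \cite{BCN}. For $p\neq2$, the obstacle is the loss of uniform ellipticity at critical points. Positive regular nonlinearities were treated by Farina, Montoro, Riey and Sciunzi \cite{FMRS} for $p<2$, and by Farina, Montoro and Sciunzi \cite{FMS1,FMS2} for $p>2$. Esposito, Farina, Montoro and Sciunzi \cite{EFMS} allowed $f$ to change sign, provided that $\frac{2N+2}{N+2}<p<2$ and the zeros of $f$ form a discrete set. Le \cite{Le3} recently lowered this threshold to $\frac32$.

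Singular nonlinearities were treated by Le \cite[Theorem 2]{Le1}; see also the later papers \cite{MMS,Le2}. We prove that theorem in the following stronger form.

\begin{theorem}\label{th:main}
Let $p>1$ and let $f:(0,+\infty)\to\R$ be locally Lipschitz continuous. Suppose that
\begin{itemize}
\item[(i)] $\lim_{t\to0^+}f(t)\in(0,+\infty]$,
\item[(ii)] $f$ is nonincreasing on some interval $(0,t_0)$,
\item[(iii)] either $p<2$, or $f>0$ on $(0,+\infty)$.
\end{itemize}
Then every solution $u$ of \eqref{main} with \eqref{strips} is monotone increasing in $x_N$, that is, $\partial_Nu\ge0$ in $\R^N_+$.
\end{theorem}

In \cite[Theorem 2]{Le1} the decrease in (ii) is strict, and the first alternative in (iii) also requires $p>\frac{2N+2}{N+2}$ and a discrete set of zeros. The rigidity and classification results of \cite{Le1} are not discussed here.

The proof in \cite{Le1} cuts off a thin strip containing the singularity. It then splits into three cases, for which it refers to the arguments of \cite{FMRS}, \cite{FMS1} and \cite{EFMS}. (It also points to shorter variants, which we know only through that mention.) Between them, these arguments use integrability estimates for $|\nabla u|^{-1}$, weighted Sobolev inequalities, comparison principles in narrow domains and an induction over the zeros of $f$. They also use the strong comparison principle across the critical set, which Damascelli and Sciunzi \cite{DS2} obtained by a weighted Moser iteration. A principle of this kind is still needed in \cite{MMS,Le2,Le3}.

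We use none of these tools. A single moving plane argument covers all cases, and it rests on two facts.

The first is a weak comparison principle in strips of any width, valid for every $p$ when the gradients are small (Proposition \ref{prop:wcp}). For $p<2$, such a principle is due to \cite{FMRS}. For $p\ge2$, the required weighted Poincar\'e inequality comes from testing the equation once.

The second is that, in a strip where a solution $v$ is monotone, every component $U$ of $\{\nabla v\ne0\}$ comes arbitrarily close to $\partial\R^N_+$ (Proposition \ref{prop:component}). This rules out regions of local symmetry. The main new observation is that \emph{the field $\chi_U\nabla v$ is itself a gradient}. If $U$ stayed away from $\partial\R^N_+$, this would force $v$ to be constant on the lower boundary of $U$, which Hopf's lemma forbids.

The other ideas are borrowed. The compactness argument by horizontal translations follows \cite{BCN,FMRS,EFMS}. The removal of the singular strip and the use of high powers as test functions follow \cite{Le1}. The estimate \eqref{hessian} is the simplest case of one in \cite{DS1}, and we reprove it. Truncation on a component $U$ appears in \cite{FMRS,MMS}, where $f>0$ and one computes the divergence of $\chi_U|\nabla v|^{p-2}\nabla v$ rather than the curl of $\chi_U\nabla v$. Finally, Damascelli and Pacella \cite{DP} already used Hopf's lemma to exclude a set of critical points on which the solution is constant and whose projection has interior points. They produced such a set by tilting the planes in a bounded domain.

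\begin{remark}
For $p>2$, assumption (iii) cannot be dropped, because of the well-known flat core phenomenon. Let $k=\frac{p}{p-2}$ and $p'=\frac{p}{p-1}$. A direct computation, using $(k-1)(p-1)=k+1$, shows that the bounded nonmonotone function
\[
u(x)=1-\big[(1-p'x_N)^+\big]^k+\big[(1-|x-2e_N|^{p'})^+\big]^k
\]
solves \eqref{main} with
\[
f(t)=(kp')^{p-1}\Big((k+1)p'(1-t)+\big(N+(k+1)p'\big)\big[(t-1)^+\big]^{1+\frac1k}\Big).
\]
Here (i), (ii) and \eqref{strips} hold.
\end{remark}

Section \ref{sect2} states the classical results we use, and contains the weak comparison principle and the a priori bounds. In Section \ref{sect3} we study the components of the noncritical set and prove Theorem \ref{th:main}.

\section{Preliminaries}\label{sect2}

The letter $C$ stands for positive constants that may change from line to line, $\chi_U$ is the characteristic function of $U$, and $B'_r$ is the ball of radius $r$ about the origin of $\R^{N-1}$. If $N=1$, the variable $x'$ is simply absent. We set $A(\xi):=|\xi|^{p-2}\xi$. For $\xi\ne0$, the matrix $DA(\xi)$ is symmetric and its eigenvalues lie between $|\xi|^{p-2}$ and $(p-1)|\xi|^{p-2}$. We also have the elementary inequality
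\begin{equation}\label{mono}
(A(\xi)-A(\xi'),\xi-\xi')\ge c_p(|\xi|+|\xi'|)^{p-2}|\xi-\xi'|^2
\quad\text{for } |\xi|+|\xi'|>0,
\end{equation}
with $c_p>0$. The three classical facts below are the only results on elliptic equations that we quote.

\begin{theorem}[Interior regularity \cite{DB,To}]\label{th:reg}
Let $v$ solve $-\Delta_pv=g$ weakly in $B_{2r}(x_0)$, with $|v|,|g|\le M$. Then $\|v\|_{C^{1,\beta}(B_r(x_0))}\le C$, where $\beta\in(0,1)$ and $C$ depend only on $N,p,r,M$. If $g$ is locally Lipschitz, then, by Schauder theory \cite{GT}, $v$ is of class $C^2$ in $\{\nabla v\neq0\}$.
\end{theorem}

\begin{theorem}[Hopf's lemma {\cite[Theorem 5]{Va}}]\label{th:hopf}
Let $B$ be an open ball and let $z\in C^1(\overline B)$ be positive in $B$, with $\Delta_pz\in L^\infty(B)$ and $\Delta_pz\le Cz^{p-1}$. If $z(y)=0$ at some $y\in\partial B$, then $\nabla z(y)$ is a positive multiple of the inner normal to $B$ at $y$.
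\end{theorem}

\begin{lemma}[Comparison at a noncritical point]\label{lem:scp}
Let $H$ be an open half-space and $y\in\overline H$. Let $v_1,v_2$ be positive $C^1$ solutions of $-\Delta_pv=f(v)$ in a ball $B$ centered at $y$, with
\[
v_1\le v_2 \text{ in } B\cap H,\qquad v_1(y)=v_2(y),\qquad \nabla v_1(y)=\nabla v_2(y)\ne0.
\]
Then $v_1=v_2$ in $B_r(y)\cap H$ for some $r>0$.
\end{lemma}

\begin{proof}
Near $y$, both functions are $C^2$ and satisfy $\operatorname{tr}(DA(\nabla v)D^2v)+f(v)=0$. So $v_2-v_1$ solves a linear uniformly elliptic equation with bounded coefficients. It is nonnegative in $B\cap H$ and vanishes at $y$ together with its gradient. The linear strong maximum principle and boundary point lemma \cite[Section 3.2]{GT} give the claim.
\end{proof}

\subsection{Weak comparison principle for strips}

The next result will both start the moving planes, with $L=0$, and keep them moving, with $\eta$ small.

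\begin{proposition}\label{prop:wcp}
Let $S=\{a<x_N<b\}$ with $0<a<b$. Let $u,v\in C^1(\overline S)$ take values in a compact subset of $(0,+\infty)$ and satisfy
\[
-\Delta_pu=f(u),\quad -\Delta_pv=f(v)\quad\text{in } S,\qquad u\le v\quad\text{on }\partial S.
\]
Suppose that, for some $L\ge0$ and $\eta>0$,
\[
f(u)-f(v)\le L(u-v),\qquad |\nabla u|+|\nabla v|\le\eta \qquad\text{in } D:=S\cap\{u>v\}.
\]
If $p\ge2$, suppose also that $f(u)\ge\theta>0$ in $D$. Put
\[
\kappa:=b^2\eta^{2-p}\ \text{ if } p<2,\qquad \kappa:=\theta^{-2}\eta^p\ \text{ if } p\ge2.
\]
There is $c_*=c_*(N,p)>0$ such that $D$ is empty whenever $L\kappa\le c_*$.
\end{proposition}

\begin{proof}
Let $w=(u-v)^+$ and $\rho=(|\nabla u|+|\nabla v|)^{p-2}$, with $\rho:=\eta^{p-2}$ where both gradients vanish. For $\tau>0$ let $\varphi=e^{-\tau|x'|}$, so that $|\nabla\varphi|\le\tau\varphi$ and $\int_S\varphi=C\tau^{1-N}$. The integrals
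\[
I=\int_Dw^{N+1}\varphi,\qquad E=\int_D\rho|\nabla w|^2w^{N-1}\varphi
\]
are finite. Since $w$ is bounded, Lipschitz and zero on $\partial S$, a cutoff in $x'$ shows that $w^N\varphi$ and $w^{N+1}\varphi$ are admissible test functions. The constants $C$ below do not depend on $\tau$.

Test both equations with $w^N\varphi$ and subtract. By \eqref{mono} and H\"older's inequality,
\begin{equation}\label{energy}
Nc_pE\le LI+2\eta^{p-1}\tau\int_Dw^N\varphi\le LI+C\tau^{\frac2{N+1}}I^{\frac N{N+1}}.
\end{equation}

We bound $I$ in terms of $E$ by means of a vector field, as in the usual proof of Hardy's inequality. Let
\[
Y=-x_Ne_N\ \text{ if } p<2,\qquad Y=\theta^{-1}A(\nabla u)\ \text{ if } p\ge2.
\]
In either case $Y$ is bounded in $D$, where it satisfies $-\operatorname{div}Y\ge1$ and $|Y|^2\le\kappa\rho$. Hence
\[
I\le\int_D\big(Y,\nabla(w^{N+1}\varphi)\big)\le(N+1)(\kappa EI)^{\frac12}+C\tau I,
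\]
and so $I\le4(N+1)^2\kappa E$ for small $\tau$. If $L\kappa\le c_*:=\frac{Nc_p}{8(N+1)^2}$, then \eqref{energy} gives $I\le\frac12I+C\tau^{\frac2{N+1}}I^{\frac N{N+1}}$, that is, $I\le C\tau^2$. Letting $\tau\to0$, we get $\int_Dw^{N+1}=0$ by monotone convergence. Thus the open set $D$ is empty.
\end{proof}

\subsection{A priori bounds for solutions}

The reflection of a function $u$ across $\{x_N=\lambda\}$ is denoted by $u_\lambda(x',x_N):=u(x',2\lambda-x_N)$.

\begin{lemma}\label{lem:bounds}
Assume {\rm(i)}, let $u$ be a solution of \eqref{main} with \eqref{strips}, and let $0<a\le b$.
\begin{itemize}
\item[(a)] In $\{a\le x_N\le b\}$, the function $u$ lies between two positive constants, and $\nabla u$ is bounded and uniformly H\"older continuous.
\item[(b)] There is $\delta\in(0,a)$ such that $2u\le u_\lambda$ in $\overline{\Sigma_\delta}$ for all $\lambda\in[a,b]$.
\end{itemize}
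\end{lemma}

\begin{proof}
By (i), there are $c_0,t_1>0$ with $f\ge c_0$ on $(0,t_1)$. Given $y$ with $y_N\ge a$, let
\[
\psi(x)=\frac{p-1}{p}\Big(\frac{c_0}{N}\Big)^{\frac1{p-1}}\Big(r^{\frac p{p-1}}-|x-y|^{\frac p{p-1}}\Big),
\]
where $r\in(0,a)$ is independent of $y$ and so small that $\psi<t_1$. The set $B_r(y)\cap\{\psi>u\}$ is compactly contained in $B_r(y)$, and $-\Delta_p\psi=c_0\le f(u)$ there. Testing with $(\psi-u)^+$ and using \eqref{mono}, we find $u\ge\psi$ in $B_r(y)$. So $u(y)\ge\psi(y)$, which is a positive constant independent of $y$.

Since $a$ and $b$ are arbitrary, $u$ and $f(u)$ are bounded in $\{\frac a2\le x_N\le2b\}$, and Theorem \ref{th:reg} completes the proof of (a). For (b), note that $u_\lambda\ge\inf_{\{a\le x_N\le2b\}}u>0$ in $\overline{\Sigma_a}$, and use \eqref{strips}.
\end{proof}

\section{Monotonicity of solutions}\label{sect3}

The following proposition takes the place of a strong comparison principle at critical points.

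\begin{proposition}\label{prop:component}
Assume {\rm(iii)}, and let $v$ be a solution of \eqref{main} with $\partial_Nv\ge0$ in $\Sigma:=\Sigma_\lambda$. Then every connected component $U$ of $\Sigma\cap\{\nabla v\ne0\}$ meets $\Sigma_\delta$ for every $\delta\in(0,\lambda)$.
\end{proposition}

\begin{proof}
The set $U$ is open, $v\in C^2(U)$, and $\nabla v=0$ on $\Sigma\cap\partial U$.

\smallskip
\textit{Step 1: there is $V\in C^1(\Sigma)$ with $\nabla V=\chi_U\nabla v$ in $\Sigma$ and $V=v$ in $U$.}

Fix $i\in\{1,\dots,N\}$ and, for $\varepsilon>0$, set
\[
g_\varepsilon=\chi_U\operatorname{sign}(\partial_iv)\,(|\partial_iv|-\varepsilon)^+.
\]
This function vanishes near every point of $\Sigma\setminus U$. It is therefore locally Lipschitz in $\Sigma$, with $\nabla g_\varepsilon=\chi_{U\cap\{|\partial_iv|>\varepsilon\}}\nabla\partial_iv$ a.e. Since $\nabla\partial_iv=0$ a.e.\ in $U\cap\{\partial_iv=0\}$, we have, as $\varepsilon\to0$,
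\begin{equation}\label{conv}
g_\varepsilon\to\chi_U\partial_iv\ \text{ uniformly},\qquad \nabla g_\varepsilon\to\chi_U\nabla\partial_iv\ \text{ a.e.\ in }\Sigma.
\end{equation}

Let $\zeta\in C_c^\infty(\Sigma)$. Then $g_\varepsilon\zeta^2$ has compact support in $U$, so we may use it to test the differentiated equation
\[
-\operatorname{div}\big(DA(\nabla v)\nabla\partial_iv\big)=\partial_i(f(v))\quad\text{in } U.
\]
Young's inequality and the bound $|g_\varepsilon|\le|\nabla v|$ give
\[
\int_U|\nabla v|^{p-2}|\nabla g_\varepsilon|^2\zeta^2\le C\int_\Sigma\Big(|\nabla v|^p|\nabla\zeta|^2+|\nabla(f(v))|\,|\nabla v|\,\zeta^2\Big).
\]
The right-hand side is independent of $\varepsilon$, and it is finite because $f(v)$ is locally Lipschitz. By Fatou's lemma and summation over $i$,
\begin{equation}\label{hessian}
\int_{U\cap K}|\nabla v|^{p-2}|D^2v|^2<+\infty\quad\text{for every compact } K\subset\Sigma.
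\end{equation}
Moreover,
\[
|D^2v|\le1+C|\nabla v|^{p-2}|D^2v|^2\quad\text{in } U\cap K.
\]
For $p<2$, this holds because $|\nabla v|^{p-2}$ has a positive lower bound in $U\cap K$. For $p\ge2$, it holds because the equation gives $0<\min_Kf(v)\le C|\nabla v|^{p-2}|D^2v|$ there.

Hence $\chi_UD^2v\in L^1_{\rm loc}(\Sigma)$, and the second limit in \eqref{conv} holds in $L^1_{\rm loc}(\Sigma)$ by dominated convergence. So the distributional Jacobian of the continuous field $\chi_U\nabla v$ is the symmetric matrix $\chi_UD^2v$. As $\Sigma$ is convex, this field is the gradient of some $V\in C^1(\Sigma)$. The difference $V-v$ is constant in the connected set $U$, and we normalize it to be zero.

\smallskip
From now on suppose, for a contradiction, that $U\cap\Sigma_\delta=\emptyset$. Then $V$ equals a constant $m$ in $\Sigma_\delta$.

\smallskip
\textit{Step 2: directly below each point of $U$ there is a critical point at which $v=m$.}

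For $x\in U$, let $x_*=(x',\inf\{t\mid(x',t)\in U\})$. Its height is at least $\delta$, so $x_*\in\Sigma\cap\partial U$. Thus $\nabla v(x_*)=0$ and, by continuity, $v(x_*)=V(x_*)$. The vertical segment below $x_*$ does not meet $U$, so $V$ is constant along it. Therefore $v(x_*)=m$.

In particular $m>0$, and $v\ge m$ in $U$ by monotonicity. Since $v$ has no critical point in $U$, we have in fact $v>m$ in $U$.

After a horizontal translation, we can choose $r,h>0$ with $\overline{B_r'}\times\{h\}\subset U$. Let $Q=B'_r\times(0,h)$. Then $v=0<m$ on the bottom of $Q$ and $v>m$ on its top. Each vertical segment in $Q$ meets $\{v=m\}$ in an interval, which contains a critical point $x_*$. Either this interval is $\{x_*\}$, or it has positive length. In both cases $\partial_Nv$ vanishes on it, so
\begin{equation}\label{flat}
\partial_Nv=0\quad\text{on } Q\cap\{v=m\}.
\end{equation}

\smallskip
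\textit{Step 3: Hopf's lemma contradicts \eqref{flat}.}

We touch $\{v=m\}$ with a paraboloid, from above or from below according to the sign of $f(m)$. Set
\[
\begin{aligned}
z&=v-m, &\quad q&=x_N-h|x'|^2/r^2 &\quad&\text{if } f(m)\ge0,\\
z&=m-v, & q&=h-x_N-h|x'|^2/r^2 &&\text{if } f(m)<0.
\end{aligned}
\]
On one base of $Q$ we have $z>0$. On the other base and on the lateral boundary we have $q\le0$. The axis of $Q$ contains points where $z<0$ and $q>0$. Hence the maximum of $q$ over $\overline Q\cap\{z\le0\}$ is attained at a point $y\in Q$.

It follows that $z>0$ in $Q\cap\{q>q(y)\}$ and $z(y)=0$. This region contains arbitrarily small balls $B$ with $y\in\partial B$ and inner normal $\nabla q(y)/|\nabla q(y)|$ at $y$. If $f(m)\ne0$, then $\Delta_pz=-|f(v)|\le0$ in a small such ball. If $f(m)=0$, then $p<2$ by (iii), and $\Delta_pz\le Cz\le Cz^{p-1}$ in $B$. By Theorem \ref{th:hopf}, $\nabla z(y)$ is a positive multiple of $\nabla q(y)$. Since $\partial_Nq=\pm1$, we get $\partial_Nv(y)\ne0$, contrary to \eqref{flat}.
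\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It suffices to show that $u\le u_\lambda$ in $\Sigma_\lambda$ for every $\lambda>0$.

\smallskip
\textit{Step 1: starting the planes.}
Let $\lambda$ be so small that $u<t_0$ in $\Sigma_\lambda$. By Lemma \ref{lem:bounds}(b), $u\le u_\lambda$ in $\overline{\Sigma_\delta}$ for some $\delta\in(0,\lambda)$. By (ii), $f(u)\le f(u_\lambda)$ at the points of $\Sigma_\lambda$ where $u>u_\lambda$. In view of Lemma \ref{lem:bounds}(a) and (iii), Proposition \ref{prop:wcp} applies to $u$ and $u_\lambda$ in $\{\delta<x_N<\lambda\}$ with $L=0$. So $u\le u_\lambda$ in $\Sigma_\lambda$, and therefore
\[
\lambda_0:=\sup\{\lambda>0\mid u\le u_\mu\text{ in }\Sigma_\mu\text{ for all }\mu\in(0,\lambda]\}>0.
\]

Suppose that $\lambda_0<+\infty$. By continuity, $u\le u_{\lambda_0}$ in $\Sigma_{\lambda_0}$. Hence there are $\lambda_n\in(\lambda_0,\lambda_0+1]$ with $\lambda_n\to\lambda_0$ such that the sets $D_n:=\Sigma_{\lambda_n}\cap\{u>u_{\lambda_n}\}$ are nonempty.

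\smallskip
\textit{Step 2: a noncritical contact point.}
Lemma \ref{lem:bounds}(b) gives $\delta\in(0,\lambda_0)$ such that
\begin{equation}\label{gap}
2u\le u_\lambda\quad\text{in }\overline{\Sigma_\delta}\quad\text{for all }\lambda\in[\lambda_0,\lambda_0+1].
\end{equation}
Thus $D_n\subset S_n:=\{\delta<x_N<\lambda_n\}$, and $u\le u_{\lambda_n}$ on $\partial S_n$. In $S_n$, the values of $u$ and $u_{\lambda_n}$ lie in a compact subinterval of $(0,+\infty)$ independent of $n$. So the constants $L$ and $\theta$ of Proposition \ref{prop:wcp} can be taken independent of $n$, and we can fix $\eta>0$ so small that $L\kappa\le c_*$ for every $n$. Since $D_n\neq\emptyset$, the gradient hypothesis of that proposition must fail. Hence there are points $x_n=(x_n',s_n)\in D_n$ with
\begin{equation}\label{large}
|\nabla u(x_n)|+|\nabla u_{\lambda_n}(x_n)|>\eta.
\end{equation}

By Lemma \ref{lem:bounds}(a) and the Arzel\`a--Ascoli theorem, along a subsequence
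\[
u(x'+x_n',x_N)\to v(x',x_N)\ \text{ in } C^1_{\rm loc}(\R^N_+),\qquad s_n\to s\in[\delta,\lambda_0].
\]
The limit $v$ is positive by Lemma \ref{lem:bounds}(a), and it tends to zero at the boundary by \eqref{strips}. So $v$ solves \eqref{main}. It satisfies $v\le v_\lambda$ in $\Sigma_\lambda$ for all $\lambda\le\lambda_0$, and consequently $\partial_Nv\ge0$ in $\{0<x_N\le\lambda_0\}$. We claim that, at $y=(0',s)$,
\begin{equation}\label{contact}
v(y)=v_{\lambda_0}(y),\qquad\nabla v(y)=\nabla v_{\lambda_0}(y)\ne0.
\end{equation}
The values agree because $x_n\in D_n$. If $s<\lambda_0$, the gradients agree because $y$ is an interior minimum point of $v_{\lambda_0}-v$. If $s=\lambda_0$, the mean value theorem gives $\sigma_n\in(s_n,2\lambda_n-s_n)$ with $\partial_Nu(x_n',\sigma_n)<0$. As $\sigma_n\to\lambda_0$, we get $\partial_Nv(y)=0$, and the gradients agree again. They are nonzero by \eqref{large}.

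\smallskip
\textit{Step 3: conclusion.}
Consider the set
\[
W:=\{x\in\Sigma_{\lambda_0}\mid\nabla v(x)\ne0,\ v(x)=v_{\lambda_0}(x)\}.
\]
It is nonempty by \eqref{contact} and Lemma \ref{lem:scp}, applied with $H=\{x_N<\lambda_0\}$. It is open by the same lemma, since $\nabla v=\nabla v_{\lambda_0}$ at each of its points. It is also relatively closed in $\Sigma_{\lambda_0}\cap\{\nabla v\ne0\}$, so it contains a connected component of that set. By Proposition \ref{prop:component}, $W$ meets $\Sigma_\delta$. But \eqref{gap} gives $v<2v\le v_{\lambda_0}$ in $\Sigma_\delta$. This contradiction shows that $\lambda_0=+\infty$.
\end{proof}

\end{document}
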